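# The volume of a local nodal domain, without propagation of smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mangoubi's lower bound for the volume of a local nodal domain, in the stronger form due to Chanillo, Logunov, Malinnikova and Mangoubi. Both earlier proofs rest on propagation of smallness from measurable sets. Ours needs only the Donnelly–Fefferman doubling inequality and the mean value inequality. It applies to smooth metrics and treats all radii at once. In a separate section we remove the logarithmic factor on smooth surfaces.

## 1. Introduction

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n\ge2$. Positive constants $c,C$ depend only on $(M,g)$ and may change from line to line. Let $u\not\equiv0$ be a real solution of
$$\Delta u+\lambda u=0,\qquad \Delta=\operatorname{div}\operatorname{grad}.$$
We assume $\lambda>1$ so that $\log\lambda$ is positive. Since the spectrum is discrete, this gives $\log\lambda\ge c$.

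Let $B$ be an open metric ball of any radius $R$. Let $\Omega$ be a connected component of $B\cap\{u\ne0\}$ that meets the concentric ball $\frac12B$ of half the radius.

**Theorem 1.**
$$|\Omega|\ \ge\ c\,\min\left\{\lambda^{-n/2},\ \frac{|B|}{(\sqrt\lambda\,\log\lambda)^{n-1}}\right\}.$$

The main theorem of [M, Theorem 1.3], stated there for real analytic metrics, follows at once.

**Corollary.** Put $R'=\max\{R,\lambda^{-1/2}\}$. For both $a=1$ and $a=n-1$,
$$\frac{|\Omega|}{|B|}\ \ge\ \frac{c}{(\sqrt\lambda)^{2n-2}\,(R')^{a}\,(\log\lambda)^{n-1}}.$$

The arXiv version of [M] states this with $a=1$, while its proof and its consequence for small balls correspond to $a=n-1$.

*Proof.* Divide Theorem 1 by $|B|$. For the first term use $\lambda^{n/2}\le\lambda^{n-1}$, $\log\lambda\ge c$ and $|B|\le C\min\{1,R\}^n\le C(R')^a$. For the second use $(R')^a\ge\lambda^{-(n-1)/2}$. ∎

### Previous results

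Donnelly and Fefferman [DF2] proved the first bound polynomial in $\lambda$. Chanillo and Muckenhoupt [CM] and Lu [L] improved the exponent. Mangoubi [M] proved the Corollary for analytic metrics. The best known general bound is the inequality of Theorem 1. It is due to Chanillo, Logunov, Malinnikova and Mangoubi [CLMM, Theorem 1.2], who allow $C^1$ metrics and also bound the number of components.

If $\Omega$ has small volume, then $u$ grows rapidly inside $\Omega$. The doubling inequality limits the growth of $u$ on balls. The difficulty is that $u$ might be far smaller on $\Omega$ than on neighbouring components. Both papers overcome this with a theorem that bounds $u$ on a ball in terms of its size on an arbitrary measurable subset.

- [M] uses Nadirashvili's three-circles theorem for measurable sets [N], which is why it needs analyticity. It also uses local and weak maximum principles, and a separate argument with the Faber–Krahn inequality for large balls.
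- [CLMM] uses the Remez inequality of Logunov and Malinnikova [LM], which rests on their solution of a conjecture of Landis. It also uses a maximum principle for narrow domains, proved with the help of a cone condition for nodal sets.

Both proofs iterate a Landis growth lemma over dyadic scales, down to a stopping radius.

### What is new

The inequality in Theorem 1 is known, and our contribution is its proof. It uses no Remez inequality or other propagation of smallness from measurable sets. It also dispenses with the maximum principles, the Faber–Krahn inequality and the dyadic iteration of the growth lemma. The only theorem about eigenfunctions that we quote is the doubling inequality for balls, on which the earlier proofs also depend.

The new step is Lemma 3. It bounds $|u|$ from below at one point of $\Omega$, found by maximizing $|u|^{1/N}$ minus a small multiple of a distance function, where $N\asymp\sqrt\lambda$.

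The paper [M] also proves $|\Omega|/|B|\ge c/(\lambda R'\sqrt{\log\lambda})$ on smooth surfaces. Section 4, which is not needed for Theorem 1, strengthens this as follows.

**Theorem 2.** If $n=2$, then $|\Omega|\ge c\min\{\lambda^{-1},\,|B|/\sqrt\lambda\}$. In particular, $|\Omega|/|B|\ge c/(\lambda R')$.

This bound appears to be new. Neither term can be improved, as is shown by $\sin kx_1\sin kx_2$ on the flat torus and by $\operatorname{Re}(x_1+ix_2)^k$ on polar caps of the round sphere.

### Sources of the ideas

Lemma 1 is classical. Lemma 2 is a growth lemma of Landis type, proved here by Domar's level set argument [D]. A related iteration appears in [ChM]. In Lemma 3, the penalization is the device of Ekeland's variational principle. The comparison between the high density of a nodal domain near a maximum point and a lower bound for its complement comes from work on the inner radius of global nodal domains [M2, GM]. Theorem 2 combines Eremenko's argument for harmonic functions [M, Section 6] with an inequality of Dong [Do].

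## 2. Setup

Fix a small $r_0=r_0(M,g)\le1$, less than half the injectivity radius. Write $\rho=d(x,\cdot)$, and let $\omega_n$ be the volume of the Euclidean unit ball. Uniformly in $x$, for $s,\rho\le r_0$,
$$|B(x,s)|=\omega_ns^ne^{O(s^2)},\qquad \Delta(\rho^2/2)=n+O(\rho^2).\tag{1}$$

Put $N=\lceil A\sqrt\lambda\,\rceil$, where $A=A(M,g)$ is a large constant. The constants $c,C$ in Lemmas 1–3 do not depend on $A$, so we may assume that $N$ is large compared with them.

**Doubling inequality** (Donnelly–Fefferman [DF1, Theorem 4.2]). If $A$ is large enough, then for all $x\in M$ and $0<s\le r_0$,
$$\sup_{B(x,2s)}|u|\le2^N\sup_{B(x,s)}|u|.\tag{2}$$

Choose $p\in\Omega\cap\frac12B$ and put $r=\min\{R/4,\,r_0/3\}$. Then $B(p,2r)\subset B$ and $|B|\le Cr^n$. Let
$$v=|u|\,\mathbf 1_\Omega .$$
This function is locally Lipschitz in $B$, because $u=0$ on $B\cap\partial\Omega$.

## 3. Proof of Theorem 1

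In Lemmas 1 and 2, $w$ denotes either $v$ or $|u|$.

**Lemma 1 (mean value inequality).** If $B(x,s)\subset B$ and $0<s\le r_0$, then
$$(1-Ns)\,w(x)\le\frac1{|B(x,s)|}\int_{B(x,s)}w .$$

*Proof.* For every Lipschitz $\psi\ge0$ with compact support in $B$,
$$\int\nabla w\cdot\nabla\psi\le\lambda\int w\psi .$$
Indeed, $\Delta w=-\lambda w$ on $\{w>0\}$. Test this equation with $\psi\,\eta(w/\tau)$, where $\eta$ is smooth and nondecreasing, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Drop the nonnegative term containing $\eta'$ and let $\tau\to0$.

For $0<t<s$, take $\psi=\frac12(t^2-\rho^2)_+$ and put $I(t)=\int_{B(x,t)}w$. Integration by parts gives
$$\int_{B(x,t)}w\,\Delta(\rho^2/2)-tI'(t)\le\tfrac12\lambda t^2I(t).$$
By (1), $tI'\ge(n-C\lambda t^2)I$. Thus $t^{-n}e^{C\lambda t^2}I(t)$ is nondecreasing, and its limit at $0$ is $\omega_nw(x)$. By (1) again, the mean of $w$ over $B(x,s)$ is at least $e^{-C\lambda s^2}w(x)$. For large $A$ we have $e^{-C\lambda s^2}\ge e^{-N^2s^2}\ge1-Ns$. ∎

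**Lemma 2 (limited growth forces volume).** Let $B(x,t)\subset B$ with $0<t\le r_0$, and let $m=w(x)>0$. If $w<4^km$ on $B(x,t)$ for an integer $k\ge1$, then
$$\big|\{w>m/4\}\cap B(x,t)\big|\ \ge\ c\min\{N^{-n},\ t^nk^{1-n}\}.$$

*Proof.* Let $t_j$ be the largest number in $[0,t]$ such that $w<4^jm$ on the open ball $B(x,t_j)$. Then $0=t_0\le t_1\le\dots\le t_k=t$. For $0\le j<k$ put
$$s_j=\min\Big\{t_{j+1}-t_j,\ \frac1{2N}\Big\},\qquad E_j=\{4^{j-1}m<w<4^{j+1}m\}\cap B(x,t).$$

Suppose $s_j>0$. Then $t_j<t$, so there is a point $x_j$ with $d(x,x_j)=t_j$ and $w(x_j)\ge4^jm$. The ball $B(x_j,s_j)$ lies in $B(x,t_{j+1})$, where $w<4^{j+1}m$. Lemma 1 on this ball gives
$$\tfrac12\,4^jm\le4^{j-1}m+4^{j+1}m\,\frac{|E_j|}{|B(x_j,s_j)|}.$$
Hence $|E_j|\ge cs_j^n$, which also holds if $s_j=0$.

Each $E_j$ lies in $\{w>m/4\}$, and no point belongs to more than two of them. So the volume in question is at least $c\sum s_j^n$. If some $s_j$ equals $1/(2N)$, we are done. Otherwise $\sum s_j=t$, and convexity gives $\sum s_j^n\ge t^nk^{1-n}$. ∎

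Normalize $u$ so that $\sup_{B(p,2r)}|u|=1$.

**Lemma 3 ($u$ is not too small on $\Omega$).** Some $x\in\overline{B(p,r)}$ satisfies $v(x)>N^{-(n+1)N}$.

*Proof.* Put $\delta=N^{-n-1}$ and $f=v^{1/N}$. Let $x$ be a maximum point of
$$f(y)-\frac{2\delta}{r}\,d(y,p),\qquad y\in\overline{B(p,r)} .$$
We claim that $f(x)>\delta$. Suppose instead that $f(x)\le\delta$.

The maximum is at least $f(p)>0$, so $f(x)>0$ and $d(x,p)<r/2$. Put
$$m=v(x),\qquad s=12\,r f(x),\qquad B'=B(x,2s).$$
Since $0<s\le12\delta r$ and $N$ is large, we have $B'\subset B(p,r)$ and $s\le1/N$. We estimate $|B'\setminus\Omega|$ in two ways.

*Upper bound.* By the choice of $x$, on $B'$ we have $f\le f(x)+4\delta s/r=(1+48\delta)f(x)$. Therefore
$$v\le e^{48N\delta}m\le2m\quad\text{on }B'.\tag{3}$$
Since $v$ vanishes outside $\Omega$, Lemma 1 gives
$$(1-24N\delta)\,m\le e^{48N\delta}m\,\frac{|B'\cap\Omega|}{|B'|}.$$
It follows that
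$$\frac{|B'\setminus\Omega|}{|B'|}\le72N\delta=72N^{-n}.\tag{4}$$

*Lower bound.* Let $z$ be a maximum point of $|u|$ on $\overline{B(x,s)}$. Choose the integer $j$ with $3r\le2^js<6r$. Then $B(x,2^js)\supset B(p,2r)$, so $j$ applications of (2) give
$$|u(z)|\ge2^{-jN}\ge\Big(\frac{s}{6r}\Big)^N=2^Nm\ge8m .$$
By (3), the set $E=\{|u|>|u(z)|/4\}\cap B(z,s)$ therefore lies in $B'\setminus\Omega$.

By (2), $|u|\le2^N|u(z)|$ on $B'$. So Lemma 2 applies to $w=|u|$ on $B(z,s)$ with $k=N$. As $s\le1/N$, it gives $|E|\ge cs^nN^{1-n}$. Hence
$$\frac{|B'\setminus\Omega|}{|B'|}\ge cN^{1-n}.$$
For large $N$ this contradicts (4). ∎

**Proof of Theorem 1.** Take $x$ from Lemma 3 and put $k=\lceil(n+1)N\log N\rceil$. On $B(x,r)\subset B(p,2r)$ we have $v\le1<4^kv(x)$. Lemma 2 with $w=v$ gives
$$|\Omega|\ge c\min\{N^{-n},\ r^nk^{1-n}\}.$$
Since $N\le C\sqrt\lambda$, $k\le C\sqrt\lambda\log\lambda$ and $r^n\ge c|B|$, the theorem follows. ∎

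## 4. Surfaces: proof of Theorem 2

Let $n=2$ and $\ell=\min\{R,\lambda^{-1/4}\}$. By translating and dilating one of finitely many isothermal charts, we obtain a conformal coordinate $z$ centred at $p$ such that, with $D_t=\{|z|<t\}$,
$$D_3\subset B(p,r),\qquad g=\sigma|dz|^2,\qquad c\ell^2\le\sigma\le\ell^2\ \text{ on }D_3 .$$
Write $\Delta_0,\nabla_0$ for the Euclidean operators. Then $\Delta_0u=-\lambda\sigma u$ and $\lambda\sigma\le\lambda\ell^2\le N$. Normalize now so that $\sup_{D_3}|u|=1$, and put $m=\max_{\overline{D_1}}v\in(0,1]$.

It suffices to show that $v\le e^{CN}m$ on $D_3$. Indeed, Lemma 2 then applies at a point of $\overline{D_1}$ where $v=m$, with $t=c\ell$ and $k\le CN$. It gives $|\Omega|\ge c\min\{N^{-2},\ell^2/N\}$, and hence the first bound of Theorem 2. The second follows as in the Corollary.

If some circle $|z|=t$ with $0<t<1$ misses $\Omega$, then $\Omega\subset D_t$ by connectedness, and $v\le m$ everywhere. So we assume that all these circles meet $\Omega$, and prove that $m\ge e^{-CN}$.

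**Step 1: points with small gradient.** The function $h=v+Nm|z|^2$ has no local maximum in $D_1$. At points of $\Omega$ we have $\Delta_0h>0$, and at other points $h$ is touched from below by $Nm|z|^2$. Thus $H(t)=\max_{|z|=t}h$ is nondecreasing on $[0,1]$, with values in $[0,2Nm]$. Consequently $H'(t)$ exists and is at most $4Nm$ on a set $S\subset(0,1)$ of measure at least $\frac12$.

For $t\in S$, let $z_t\in\Omega$ maximize $v$, and hence $h$, on $|z|=t$. At $z_t$ the tangential derivative of $h$ is zero. The radial derivative is $H'(t)$, because $\tau\mapsto h(\tau z_t/t)$ touches $H$ from below at $\tau=t$. Therefore
$$|u(z_t)|\le m,\qquad|\nabla_0u(z_t)|\le6Nm\qquad(t\in S).\tag{5}$$

**Step 2: Dong's function.** Let $q=|\nabla u|^2+\frac\lambda2u^2$. Let $T=\nabla^2u+\frac\lambda2ug$ be the trace-free Hessian and $K$ the Gauss curvature. Differentiation and Bochner's formula give
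$$\nabla q=2T\nabla u,\qquad|\nabla q|^2=2|T|^2|\nabla u|^2\le2|T|^2q,\qquad\Delta q=2|T|^2+(2K-\lambda)|\nabla u|^2 .$$
Hence, where $q>0$, we have $\Delta\log q\ge-C\lambda$, and so $\Delta_0\log q\ge-CN$.

The function $Q=\ell^2q$ satisfies $|\nabla_0u|^2\le Q\le C|\nabla_0u|^2+Nu^2$. Since $|u|\le1$ and $|\Delta_0u|\le N$ on $D_3$, the interior gradient estimate for Poisson's equation gives $|\nabla_0u|\le CN$ on $D_2$. So, for large constants $C_1$ and $C_2$, the function
$$\Psi=\log\frac{C_1N^2}{Q}+C_2N(4-|z|^2)$$
is nonnegative and superharmonic on $D_2$. It equals $+\infty$ at zeros of $Q$ and is finite at $0$. By (5), if $C_1$ is large enough,
$$\Psi(z_t)\ge2\log(1/m)\qquad(t\in S).\tag{6}$$

**Step 3: a minimum modulus estimate.** Every nonnegative superharmonic function $\Psi$ on $D_2$ satisfies the classical inequality
$$\int_0^1\sup_{|z|=t}\Psi\,dt\le C\inf_{D_1}\Psi .\tag{7}$$
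By the Riesz decomposition, it is enough to check this for positive harmonic functions and for the Green functions $G(\cdot,\zeta)$ of $D_2$. Harnack's inequality covers the harmonic functions and the case $|\zeta|\ge\frac32$. For $|\zeta|<\frac32$ and $|z|=t<1$, use
$$c\le G(z,\zeta)\le\log\frac4{\big|t-|\zeta|\big|}.$$

By (6) and (7), $\log(1/m)\le C\inf_{D_1}\Psi$. A bounded number of applications of (2) gives a point $y\in D_1$ with $|u(y)|\ge e^{-CN}$. If $|u(0)|\ge\frac12|u(y)|$, we are done, since $m\ge|u(0)|$. Otherwise $|\nabla_0u|\ge\frac12|u(y)|$ at some point of the segment $[0,y]$. At that point $\Psi\le CN$, so again $m\ge e^{-CN}$. ∎
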